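\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Angles in fractal sets via a one-dimensional oscillatory integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Iosevich, Mourgoglou and Palsson that a
compact subset of $\R^d$ of Hausdorff dimension greater than $\frac{d+1}{2}$
overrepresents no angle. The bound is uniform over all angles in $[0,\pi]$. For
$d\ge3$ we freeze one endpoint of the angle. What remains is a convolution on
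$\R\times S^{d-1}$, whose multiplier is controlled by van der Corput's lemma. The
planar case reduces to an $L^3$ bound for projections. Neither bilinear operator
bounds nor complex interpolation are needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns how often one angle can occur in a fractal set.

\begin{definition}
For $x,y,z\in\R^d$ with $x,y\ne z$, let $\theta(x,y,z)\in[0,\pi]$ be the angle
between $x-z$ and $y-z$. The values that $\theta$ takes on triples from $E$ form the
\emph{angle set} $\mathcal A(E)$.
\end{definition}

Harangi, Keleti, Kiss, Maga, M\'ath\'e, Mattila and Strenner \cite{HKK} studied which
dimensions force $\mathcal A(E)$ to contain a prescribed angle. Iosevich, Mourgoglou
and Palsson \cite{IMP} asked which dimensions prevent an angle from occurring too
often, in the following sense.

\begin{definition}
A probability measure $\mu$ on a compact set $E$ is a \emph{Frostman measure} if
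$\mu(B(x,r))\le C_sr^s$ for all balls and all $0<s<\dim_{\mathcal H}E$. An angle
$\alpha$ is \emph{equitably represented} in $\mathcal A(E)$ if each such measure
satisfies
\begin{equation}\label{equitable}
\mu^3\{(x,y,z):|\theta(x,y,z)-\alpha|\le\epsilon\}\lesssim\epsilon
\qquad(\epsilon>0).
\end{equation}
We write $\mu^3$ for $\mu\times\mu\times\mu$, and $\lesssim$ for an inequality up to
a constant factor.
\end{definition}

Our aim is a new proof of the main theorem of \cite{IMP}.

\begin{theorem}\label{main}
If $d\ge2$ and $E\subset\R^d$ is compact with $\dim_{\mathcal H}E>\frac{d+1}2$, then
all angles $\alpha\in[0,\pi]$ are equitably represented in $\mathcal A(E)$, with a
constant independent of $\alpha$.
\end{theorem}

\begin{remark}\label{constant}
Denote the potential and the energy of $\mu$ by
\[
U_s(x)=\int|x-y|^{-s}\,d\mu(y),\qquad I_s(\mu)=\int U_s\,d\mu .
\]
The proof uses only that $U_s$ is bounded for one $s\in(\frac{d+1}2,d)$. Once $E$ is
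scaled to lie in $B(0,\frac12)$, the constant depends on $d$, $s$ and $\sup U_s$. For
$d\ge3$ one can replace $\sup U_s$ by $I_s(\mu)$, as asserted in \cite{IMP}; see
Remark \ref{energyonly}. For $d=2$ this is false in general; see Subsection
\ref{sharp}.
\end{remark}

\begin{corollary}\label{cor}
For $E$ as in Theorem \ref{main}, $\mathcal A(E)$ has positive Lebesgue measure.
\end{corollary}

The argument of \cite{IMP} combines Fourier decay for a hypersurface in $\R^{2d}$,
Sobolev bounds for a bilinear operator and its adjoint, and complex interpolation
along a family of Riesz potentials. The derivation in \cite{GGIP} follows the same
scheme. In the arXiv version of \cite{IMP}, the Sobolev bounds are proved for
non-negative functions and then applied to a fractional derivative of the mollified
measure, which changes sign. We could not justify that step, and we use no result of
either paper. Iosevich and Palsson \cite{IP} later gave the threshold $\frac d2$ for
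Corollary \ref{cor}, by an $L^2$ method that does not yield \eqref{equitable}.

For $d\ge3$ we make the problem linear by freezing $x$. This works after inserting
the weight
\begin{equation}\label{weight}
w(x,y,z)=\frac{(y-z)\cdot(y-x)}{|y-x|^2},\qquad\text{for which}\quad
w(x,y,z)+w(y,x,z)=1 .
\end{equation}

\begin{theorem}\label{pinned}
Let $d\ge3$ and $\frac{d+1}2<s<d$. Let $\mu$ be a probability measure on the unit ball
with a smooth density, and let $J\subset[0,\pi]$ be an interval. For $|x|\le1$ put
\[
\Lambda(x)=\iint\one_J(\theta(x,y,z))\,w(x,y,z)\,d\mu(y)\,d\mu(z).
\]
Then, with a constant depending only on $d$ and $s$,
\[
|\Lambda(x)|\lesssim|J|\,I_s(\mu)^{1/2}
\Big(\int|x-z|^{-s}U_s(z)\,d\mu(z)\Big)^{1/2}.
\]
\end{theorem}

This will follow from Plancherel's theorem and the next estimate. Let $P_k$ be the
Gegenbauer polynomial of degree $k$ and index $\nu=\frac{d-2}2$, with $P_k(1)=1$. For
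a triangle with angles $\theta$, $\beta$ and $\varphi=\pi-\theta-\beta$, write
\begin{equation}\label{abc}
a=\sin\theta,\quad b=\sin\beta,\quad c=\sin\varphi,\quad
W=\frac1{(b/a)^s+(a/b)^s}.
\end{equation}

\begin{theorem}\label{osc}
Let $d\ge3$ and $s>2$. For $0<\theta<\pi$, $\tau\in\R$, $k\ge0$ and $n=k+1$,
\[
\Big|\int_0^{\pi-\theta}a^{-2}Wc^dP_k(\cos\varphi)\,b^{-i\tau}\cot\beta\,d\beta\Big|
\lesssim n^{-\frac{d-1}2}\Big(1+\frac{|\tau|}n\Big)^{-\frac32},
\]
with a constant depending only on $d$ and $s$.
\end{theorem}

\begin{remark}
Bounding an incidence count by a decaying multiplier and an energy integral is
Falconer's method for distances \cite{Fal}, extended to other two-point
configurations in \cite{EIT}. Expanding a cone transform in spherical harmonics is
familiar in tomography; see \cite{SH}. In the plane, our passage from radial to
orthogonal projections is Orponen's \cite{Orp}, and the $L^3$ bound, which we prove
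below, is a special case of a theorem of D\k{a}browski, Orponen and Villa \cite{DOV}.
\end{remark}

\subsection{Sharpness of results}\label{sharp}

The following three examples are not used in the proofs.

The threshold $\frac32$ in the plane cannot be lowered. Take the natural measure on
$[0,1]\times C$, where $C$ is a self-similar Cantor set of dimension $\kappa<\frac12$.
The triples that fit in a horizontal strip of width $\epsilon$ have measure
$\gtrsim\epsilon^{2\kappa}$, and a fixed proportion of them have
$\theta\lesssim\epsilon$. So \eqref{equitable} fails at $\alpha=0$.

In the plane, $I_s(\mu)$ does not control the constant when $\frac32<s<\frac53$.
Spread mass $m=\epsilon^{(s-1)/2}$ uniformly on $[0,1]\times[0,\epsilon]$ and mass
$1-m$ uniformly on $[0,1]^2$. Then $I_s(\mu)\lesssim1$, while the triples with
$\theta\lesssim\epsilon$ have measure $\gtrsim m^3$, and $m^3/\epsilon\to\infty$ as
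$\epsilon\to0$.

Finally, Theorem \ref{pinned} fails without $w$ when $s<d-1$. If $y$ and $z$ are
uniformly distributed on the spheres of radii $\frac14$ and $\frac12$ about $x$, then
$\theta$ is within $\epsilon$ of its maximum $\frac\pi6$ with probability comparable
to $\epsilon^{1/2}$. The maximum occurs when the triangle has a right angle at $y$,
which is exactly where $w$ vanishes.

\section{Proof of Corollary \ref{cor}}

By Frostman's lemma \cite[Theorem 2.7]{Mat}, $E$ carries a measure as in Remark
\ref{constant}. If intervals $J_i$ cover $\mathcal A(E)$, then
$1\le\sum_i\mu^3\{\theta\in J_i\}\lesssim\sum_i|J_i|$. \qed

\section{Proof of Theorem \ref{main}}

Assume $E\subset B(0,\frac12)$ and fix $\frac{d+1}2<s<\dim_{\mathcal H}E$. The
Frostman condition with an exponent larger than $s$ shows that $U_s\lesssim1$. We
prove that
\begin{equation}\label{goal}
\mu^3\{\theta\in J\}\lesssim|J|\qquad\text{for every interval }J\subset[0,\pi].
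\end{equation}
Mollifying $\mu$ increases neither $\sup U_s$ nor $I_s(\mu)$. An upper bound for the
measure of the open set $\{x,y\ne z,\ |\theta-\alpha|<2\epsilon\}$ passes to weak
limits. So we may assume that $\mu$ has a smooth density $f$ supported in the unit
ball.

\subsection{The case $d\ge3$}

The angle $\theta$ is symmetric in $x$ and $y$, and $|w|\le2|x-y|^{-1}$ is
$\mu^3$-integrable. Hence \eqref{weight} and Theorem \ref{pinned} give
\[
\mu^3\{\theta\in J\}=2\int\Lambda(x)\,d\mu(x)\lesssim|J|.
\]

\subsection{The case $d=2$}

For $e\in S^1$ let
\[
R_z(e)=\int_0^\infty f(z+re)\,r\,dr,\qquad p(e,t)=\int_\R f(te+re^\perp)\,dr .
\]
Polar coordinates about $z$ and the Cauchy--Schwarz inequality give
\[
\mu\times\mu\{(x,y):\theta\in J\}=\iint\one_J(\angle(e,e'))R_z(e)R_z(e')\,de\,de'
\le2|J|\int R_z(e)^2\,de .
\]
For $|z|\le1$ we have $R_z(e^\perp)\le2p(e,z\cdot e)$. Moreover $p(e,\cdot)$ is the
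density of $z\cdot e$ under $\mu$. Integrating in $z$, we obtain
\[
\mu^3\{\theta\in J\}\le8|J|\,\|p\|^3_{L^3(S^1\times\R)}.
\]

Let $p=\sum_{j\ge0}p_j$ be the usual smooth Littlewood--Paley decomposition in $t$.
Since $\mu(B(x,r))\le r^sU_s(x)$, a strip of width $2^{-j}$ has measure
$\lesssim2^{j(1-s)}$. Hence $\|p_j\|_\infty\lesssim2^{j(2-s)}$. The Fourier transform
of $p(e,\cdot)$ is the restriction of $\widehat\mu$ to the line $\R e$, and
$I_s(\mu)=C_s\int|\widehat\mu(\xi)|^2|\xi|^{s-2}d\xi$ by \cite[Chapter 3]{Mat}. So for
$j\ge1$,
\[
\|p_j\|_2^2\lesssim2^{-j}\int_{|\xi|\le2^{j+1}}|\widehat\mu(\xi)|^2\,d\xi
\lesssim2^{j(1-s)},
\]
and $\|p_0\|_2\lesssim1$ because $|\widehat\mu|\le1$. Thus
$\|p_j\|_3^3\le\|p_j\|_\infty\|p_j\|_2^2\lesssim2^{j(3-2s)}$. As $s>\frac32$, we get
$\|p\|_3\lesssim1$, which proves \eqref{goal}. \qed

\begin{remark}\label{energyonly}
To obtain a constant depending only on the energy when $d\ge3$, apply Theorem
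\ref{pinned} with an exponent $\sigma\in(\frac{d+1}2,s)$, and put
$V(x)=\int|x-z|^{-\sigma}U_\sigma(z)\,d\mu(z)$. On a ball $B$ of radius $r$ we have
$U_s\ge(2r)^{-s}\mu(B)$. So the measure $U_s^{-1}\mu$ gives $B$ mass at most $(2r)^s$,
and its $\sigma$-potential is bounded. It follows that
$\int VU_s^{-1}d\mu\lesssim I_\sigma(\mu)\lesssim I_s(\mu)$, and then
$\int V^{1/2}d\mu\lesssim I_s(\mu)$ by Cauchy--Schwarz. Hence \eqref{goal} holds with
constant $C(d,s)I_s(\mu)^{3/2}$.
\end{remark}

\section{Proof of Theorem \ref{pinned}}

Translate so that $x=0$. The density $f$ of $\mu$ is then supported in $B(0,2)$. Write
\[
z=e^u\omega,\qquad y=e^v\omega',\qquad t=u-v,
\]
with $\omega,\omega'\in S^{d-1}$. Let $\theta,\beta,\varphi$ be the angles of the
triangle at $z,y,0$ respectively; degenerate triangles form a null set. In the
notation \eqref{abc}, the law of sines gives
\[
e^t=\frac ba,\qquad w=\frac{|y-z|\cos\beta}{|y|}=\frac{c\cos\beta}a,\qquad
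\frac1W=\frac{|z|^s}{|y|^s}+\frac{|y|^s}{|z|^s}.
\]
The pair $(t,\varphi)$ determines the triangle up to similarity, so we may define
$K(t,\varphi)=\one_J(\theta)\,wW$. This kernel is integrable, since $|w|\le1+e^t$. Let
\[
Tg(u,\omega)=\iint K(u-v,\angle(\omega,\omega'))\,g(v,\omega')\,dv\,d\omega'.
\]
The measures $|z|^{\pm s}d\mu(z)$ have densities
$f_\pm(u,\omega)=e^{(d\pm s)u}f(e^u\omega)$, which lie in $L^2(\R\times S^{d-1})$
because $s<d$. The formula for $1/W$ shows that
\begin{equation}\label{pairing}
\Lambda(0)=\langle Tf_-,f_+\rangle+\langle Tf_+,f_-\rangle .
\end{equation}

\subsection{The multiplier}

The Funk--Hecke formula \cite[Chapter 2]{AH} states that a bounded kernel
$F(\angle(\omega,\omega'))$ acts on spherical harmonics of degree $k$ as the scalar
$|S^{d-2}|\int_0^\pi F(\varphi)P_k(\cos\varphi)\sin^{d-2}\varphi\,d\varphi$. So after a
Fourier transform in $u$ and an expansion in spherical harmonics, $T$ is
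multiplication by
\[
m(\tau,k)=|S^{d-2}|\int_0^\pi\!\!\int_\R
K(t,\varphi)\,e^{-i\tau t}P_k(\cos\varphi)\,c^{d-2}\,dt\,d\varphi .
\]
Change variables to $(\theta,\beta)$. From $t=\log b-\log a$ and
$\varphi=\pi-\theta-\beta$, the Jacobian is $\cot\theta+\cot\beta=c/(ab)$. Therefore
\[
m(\tau,k)=|S^{d-2}|\int_Ja^{i\tau}\int_0^{\pi-\theta}
a^{-2}Wc^dP_k(\cos\varphi)\,b^{-i\tau}\cot\beta\,d\beta\,d\theta .
\]
Theorem \ref{osc} applies, as $s>\frac{d+1}2\ge2$. It gives
\begin{equation}\label{majorant}
|m(\tau,k)|\lesssim|J|\sum_{\delta}\delta^{\frac{d-1}2}M_\delta(\tau,k),\qquad
M_\delta(\tau,k)=(1+\delta^2\tau^2)^{-\frac34}(1-\delta)^k,
\end{equation}
where $\delta$ runs over $\frac12,\frac14,\frac18,\dots$. Indeed, the single term with
$\frac1{4n}<\delta\le\frac1{2n}$ suffices.

\subsection{The energy}

Let $S_\delta$ be the operator with multiplier $M_\delta$, and define $h$ by
$\widehat h(\tau)=(1+\tau^2)^{-3/4}$. Since $\widehat h$ and all its derivatives are
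integrable, $|h(t)|\lesssim(1+|t|)^{-d}$. The factor $(1-\delta)^k$ is the multiplier
of the Poisson kernel of the ball at radius $1-\delta$. Put
$D=|t|+|\omega-\omega'|$. The kernel of $S_\delta$ then has modulus
\[
\frac{|h(t/\delta)|}\delta\cdot
\frac{1-(1-\delta)^2}{|S^{d-1}|\,|(1-\delta)\omega-\omega'|^d}
\lesssim(\delta+D)^{-d}\le\delta^{s-d}D^{-s}.
\]
Since $s>\frac{d+1}2$, we can sum in $\delta$:
\[
\sum_\delta\delta^{\frac{d-1}2}\langle S_\delta f_\pm,f_\pm\rangle\lesssim
\mathcal E_\pm:=\iint D^{-s}(|y||z|)^{\pm s}\,d\mu(y)\,d\mu(z).
\]
By \eqref{pairing}, \eqref{majorant}, Plancherel and Cauchy--Schwarz,
$|\Lambda(0)|\lesssim|J|(\mathcal E_+\mathcal E_-)^{1/2}$. Finally,
$|y-z|\le D\max(|y|,|z|)$. Hence $\mathcal E_+\lesssim I_s(\mu)$ and
\[
\mathcal E_-\le\iint\frac{d\mu(y)\,d\mu(z)}{\min(|y|,|z|)^s\,|y-z|^s}
\le2\int|z|^{-s}U_s(z)\,d\mu(z).
\]
This proves the theorem. \qed

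\section{Proof of Theorem \ref{osc}}

\subsection{Replacing $P_k$ by an exponential}

We recall a classical representation of Stieltjes type; compare
\cite[Chapter IV]{Sz}. Laplace's formula \cite[Chapter 2]{AH} reads
\[
P_k(\cos\varphi)=C_d\int_{-1}^1(\cos\varphi+i\xi\sin\varphi)^k(1-\xi^2)^{\nu-1}\,d\xi .
\]
With $\zeta=\cos\varphi+i\xi\sin\varphi$ we have
$(1-\xi^2)c^2=(1-\zeta e^{i\varphi})(1-\zeta e^{-i\varphi})$, and so
\[
c^{d-3}P_k(\cos\varphi)=\frac{C_d}i\int_{e^{-i\varphi}}^{e^{i\varphi}}
\zeta^k(1-\zeta e^{i\varphi})^{\nu-1}(1-\zeta e^{-i\varphi})^{\nu-1}\,d\zeta .
\]
With principal branches the integrand is holomorphic in the unit disc. Its
singularities at the endpoints are integrable, since $\nu\ge\frac12$. Replacing the
chord by two radii gives
\begin{equation}\label{stieltjes}
c^{d-3}P_k(\cos\varphi)=2C_d\int_0^1r^k(1-r)^{\nu-1}
\operatorname{Im}\big[e^{in\varphi}(1-re^{2i\varphi})^{\nu-1}\big]\,dr .
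\end{equation}

Fix $0<r<1$ and put
\[
G(\beta)=a^{-2}Wc^3(1-re^{2i\varphi})^{\nu-1},\qquad
\psi(\beta)=n\beta+\tau\log\sin\beta,\qquad\lambda=n+|\tau| .
\]
We have $e^{in\varphi}b^{-i\tau}=e^{in(\pi-\theta)}e^{-i\psi}$ and
$\int_0^1r^k(1-r)^{\nu-1}dr\lesssim n^{-\nu}$. By \eqref{stieltjes}, it is therefore
enough to show, uniformly in $r,\theta,n$ and $\tau$, that
\begin{equation}\label{model}
Z:=\int_0^{\pi-\theta}G\cot\beta\;e^{-i\psi}\,d\beta
\qquad\text{satisfies}\qquad|Z|\lesssim n\lambda^{-3/2}.
\end{equation}
The conjugate term in the imaginary part is covered by replacing $\tau$ with $-\tau$.

\subsection{The phase}

Van der Corput's lemma \cite[Chapter VIII, Proposition 2]{St} states that the integral
of $e^{-i\psi}$ over an interval is $O(N^{-1})$ if $\psi'$ is monotone and
$|\psi'|\ge N$ there, and is $O(N^{-1/2})$ if $|\psi''|\ge N$ there. In our case
$\psi'=n+\tau\cot\beta$ is monotone and $\psi''=-\tau/b^2$, so
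\[
|\psi'|+2b|\psi''|\ge n+|\tau|/b\ge\lambda .
\]
Let $L\subset(0,\pi)$ be an interval on which $b\le\rho$; its length is $O(\rho)$. On
the subinterval where $|\psi'|<\lambda/2$ we have $|\psi''|\ge\lambda/(4\rho)$. At most
two subintervals remain, and each contributes $O(\min(\rho,\lambda^{-1}))$. Thus
\begin{equation}\label{vdc}
\Big|\int_Le^{-i\psi}\,d\beta\Big|\lesssim(\rho/\lambda)^{1/2}.
\end{equation}

\subsection{The amplitude}

We have $c\le|1-re^{2i\varphi}|\le2$ and $\nu-1\ge-\frac12$. So for $j=0,1,2$, the
$j$th derivative in $\beta$ of $c^3(1-re^{2i\varphi})^{\nu-1}$ is $O(c^{5/2-j})$. That
of $W$ is $O(Wb^{-j})$. Since $c=\sin(\theta+\beta)\le a+b$,
\[
|G^{(j)}|\lesssim a^{-2}(a+b)^{5/2}\,Wb^{-j}
\lesssim b^{\frac12-j}\min(a/b,b/a)^{s-2}.
\]
Hence both $H=G\cot\beta$ and $H=n^{-1}G'-iG$ satisfy
\[
|H|+b|H'|\lesssim b^{-1/2}\min(a/b,b/a)^{s-2}.
\]
For each dyadic $\rho\le1$, the set where $\rho/2<b\le\rho$ consists of at most two
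intervals of length $O(\rho)$. Integrate by parts on each of them, bounding the
primitive of $e^{-i\psi}$ by \eqref{vdc}. As $s>2$, this gives
\begin{equation}\label{amp}
\Big|\int_0^{\pi-\theta}He^{-i\psi}\,d\beta\Big|
\lesssim\lambda^{-1/2}\sum_\rho\min(a/\rho,\rho/a)^{s-2}\lesssim\lambda^{-1/2}.
\end{equation}

The first choice of $H$ shows that $|Z|\lesssim\lambda^{-1/2}$. Next, $G$ tends to $0$
at $\beta=0$, where $b=0$, and at $\beta=\pi-\theta$, where $c=0$. So
$(Ge^{-i\psi})'$ has integral zero, which means that
\[
i\tau Z=\int_0^{\pi-\theta}(G'-inG)\,e^{-i\psi}\,d\beta .
\]
The second choice of $H$ in \eqref{amp} now gives $|\tau Z|\lesssim n\lambda^{-1/2}$.
Together the two bounds yield $(n+|\tau|)|Z|\lesssim n\lambda^{-1/2}$, which is
\eqref{model}. \qed

\end{document}
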